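\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Dpar}{D_{x_\parallel}}
\newcommand{\Dperp}{D_{x_\perp}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\title{Weighted analytic regularity for the integral fractional Laplacian\\
in polygons by complex deformation}
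\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Faustmann, Marcati, Melenk, and Schwab
on weighted analytic regularity for the integral fractional Laplacian in polygons.
The weak formulation is pulled back by Lipschitz maps that preserve the polygon, and these maps
are complexified. Derivatives of all orders are then bounded at once by Cauchy's estimates.
The proof uses no extension problem, no Caccioppoli inequality, no Besicovitch covering, and no
induction on the order of differentiation.
\end{abstract}

\section{Introduction}

This paper concerns the Dirichlet problem
\begin{equation}\label{eq:problem}
(-\Delta)^s u=f\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^2\setminus\overline\Omega,
\end{equation}
where $0<s<1$, $\Omega$ is a polygon, and $f$ is analytic on $\overline\Omega$.
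Faustmann, Marcati, Melenk, and Schwab \cite{FMMS22} showed that the derivatives of $u$ obey
analytic-type bounds in $L^2$-norms weighted by the distances to the edges and vertices.
We give a simpler proof of their result, which is restated as Theorem~\ref{thm:main}.

Edge weights cannot be avoided, since even in smooth domains $u$ typically behaves like the
$s$-th power of the distance to the boundary \cite{RS14,Grubb15}.
Regularity of finite order in Lipschitz domains is studied in \cite{BN23,BLN24} and, more recently,
in \cite{MY26}. For local elliptic operators in polygons, vertex weights suffice, and weighted
analytic regularity is classical \cite{BG88,CDN12}.

The proof in \cite{FMMS22} passes to the Caffarelli--Silvestre extension \cite{CS07}.
It iterates interior and boundary Caccioppoli inequalities, establishes a localized shift theorem for
tangential derivatives of every order, sums the local bounds over nested Besicovitch coverings, and
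returns to $u$ by trace and Hardy inequalities. The version for polyhedra \cite{FMMS23b} follows the
same scheme. We know of no other proof.

We work directly with the bilinear form of \eqref{eq:problem}. Let $X$ be a small Lipschitz vector
field tangent to $\partial\Omega$. Then $u_X(x)=u(x+X(x))$ solves a problem on the same polygon whose
kernel is the original one times a factor close to $1$. This problem remains uniquely solvable for
complex $X$, and its solution is holomorphic in $X$. Let $r$ be the distance to $\partial\Omega$.
Near a boundary point $z$ we may take
\[
X(x)=t\,(x-z)+r(x)\,\tau,\qquad t\in\C,\quad \tau\in\C^2 .
\]
The Taylor coefficients of $u_X$ in $(t,\tau)$ are derivatives of $u$, already multiplied by the
correct anisotropic weights. Cauchy's estimates thus give the theorem up to a factor $r^{-1/2+\eps}$.
Two observations supply this factor, with a radius of analyticity independent of $\eps$.
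First, dilations are symmetries of $(-\Delta)^s$, so for $\tau=0$ the function $u_X$ still solves a
fractional Laplace equation near $z$. One translation argument then shows that it has little energy in thin
boundary strips. Second, the term $r\tau$ can be switched on within one strip at a time, at a cost
controlled by the energy in that strip.

Several ingredients come from earlier work. Deducing analyticity from the dependence on an artificial
parameter is the trick of Masuda and Angenent \cite{Masuda80,Angenent90}; it is applied to the fractional
thin obstacle problem in \cite{KRS19}. Complex dilations and their localized variants originate in
spectral theory \cite{AC71,Hunziker86}. Holomorphy of pulled-back variational problems is a standard
tool in uncertainty quantification \cite{CNT16,DH23}, and the pulled-back fractional kernel is used to
compute shape derivatives in \cite{DFW21}. The translation argument is Savar\'e's \cite{Savare98}.
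It also underlies \cite{FMMS22,BN23}, and we use it with localized translations as in \cite{BLN24}.
Our contribution is to combine these ideas through the two observations above. No result of these papers
is used in the proofs.

\subsection{Impact on numerical methods}
Theorem~\ref{thm:main} is the regularity result behind the exponential convergence of $hp$ finite
elements in polygons \cite{FMMS23a}; its three-dimensional counterpart plays the same role for cuboids
in \cite{BFMMS26}. We leave the approximation theory untouched. The new proof does, however, give an
explicit bound for the growth of the constants as the weights approach their critical exponents.

\subsection{Structure of this text}
Section~\ref{sec:setting} introduces the deformed problem and states the theorem.
Section~\ref{sec:deformed} shows that the deformed solution is holomorphic in the field and stable under
local changes of it. Section~\ref{sec:dilation} contains the energy estimate in boundary strips.
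The theorem is proved in Section~\ref{sec:weighted}, and Section~\ref{sec:conclusions} concludes.

\subsection{Notation}
Throughout, $\Omega\subset\R^2$ is a bounded Lipschitz polygon with finitely many vertices $\bv$ and open
edges $\be$; its boundary need not be connected. We put $r(x)=\dist(x,\R^2\setminus\Omega)$.
The open ball of radius $R$ about $z$ is $B_R(z)$, and $B_R=B_R(0)$.
Functions are complex-valued, and the product $\zeta\cdot\zeta'$ on $\C^2$ is bilinear.
Complex powers are principal values, $0^0=1$, and $\Lip X$ is the Lipschitz constant of $X$.
Relations between measurable functions hold almost everywhere.
The constants $C,\gamma\geq1$ may change from line to line. They depend only on $s$, on the geometry, and on
the number $\gamma_f$ in \eqref{eq:data}. In particular, they never depend on $\eps$ or on the order of a derivative.

\section{Setting}\label{sec:setting}

Let $V=\widetilde H^s(\Omega)$ be the space of functions in $H^s(\R^2)$ that vanish outside $\Omega$. Set
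\[
a(w,\phi)=\iint_{\R^2\times\R^2}(w(x)-w(y))(\phi(x)-\phi(y))\,K(x,y)\,dy\,dx,\qquad
K(x,y)=\frac{c_s}{|x-y|^{2+2s}},
\]
with $c_s=2^{2s-1}s\,\Gamma(1+s)/(\pi\Gamma(1-s))$. The weak solution of \eqref{eq:problem} is the function $u\in V$ with
$a(u,\phi)=\int_\Omega f\phi$ for all $\phi\in V$. We assume that $f\in C^\infty(\overline\Omega)$ and
\begin{equation}\label{eq:data}
\sum_{|\beta|=j}\|\partial^\beta f\|_{L^2(\Omega)}\le\gamma_f^{j+1}j^j\qquad\text{for all }j\in\N_0 .
\end{equation}

We measure energy locally by
\[
Gw(x)=\Big(\int_{\R^2}|w(x)-w(y)|^2K(x,y)\,dy\Big)^{1/2},\qquad
\|w\|_V=\|Gw\|_{L^2(\R^2)}=a(w,\bar w)^{1/2}.
\]
The triangle inequality gives $|Gw-G\phi|\le G(w-\phi)$. Since $\Omega$ is Lipschitz, for $x\in\Omega$ the set
$B_{2r(x)}(x)\setminus\Omega$ has area at least $r(x)^2/C$. Integrating only over this set yields the familiar bound
\begin{equation}\label{eq:hardy}
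|w|\le C\,r^s\,Gw\quad\text{in }\Omega,\qquad w\in V.
\end{equation}
In particular $\|w\|_{L^2(\Omega)}\le C\|w\|_V$, and $\|\cdot\|_V$ is a Hilbert norm on $V$.

\subsection{Complex deformations}

By \eqref{eq:data} and the embedding $H^2(\Omega)\subset L^\infty(\Omega)$, there is $M$ with
$|\partial^\beta f|\le M^{|\beta|+1}\beta!$ in $\Omega$ for all $\beta$. Hence the series
\[
F(x,\zeta)=\sum_{\beta}\frac{\partial^\beta f(x)}{\beta!}\,\zeta^\beta,\qquad x\in\Omega,\quad \zeta\in\C^2,\quad|\zeta|\le\frac1{2M},
\]
converges uniformly, and $F$ and its first derivatives are bounded. By Taylor's theorem,
$F(x,\zeta)=f(x+\zeta)$ if $\zeta$ is real and the segment $[x,x+\zeta]$ lies in $\Omega$.

For a field $X\colon\R^2\to\C^2$ with small Lipschitz constant, define
\begin{gather*}
\Phi_X(x)=x+X(x),\qquad J_X=\det D\Phi_X,\qquad
Q_X(x,y)=\frac{(\Phi_X(x)-\Phi_X(y))\cdot(\Phi_X(x)-\Phi_X(y))}{|x-y|^2},\\
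m_X(x,y)=J_X(x)\,J_X(y)\,Q_X(x,y)^{-1-s}.
\end{gather*}
Both $|J_X-1|$ and $|Q_X-1|$ are at most $2\Lip X+(\Lip X)^2$. We can therefore fix $\delta\in(0,1/2]$ with
$\delta\diam\Omega\le1/(2M)$ such that
\begin{equation}\label{eq:small}
|J_X-1|+|Q_X-1|+|m_X-1|\le C\Lip X\le\tfrac12\qquad\text{whenever }\Lip X\le\delta .
\end{equation}
If such a field is real, then $\Phi_X$ is a bi-Lipschitz map of $\R^2$ onto itself, by the contraction principle, and
\begin{equation}\label{eq:pullback}
m_X(x,y)K(x,y)=J_X(x)\,J_X(y)\,K(\Phi_X(x),\Phi_X(y)).
\end{equation}

We call $X$ \emph{admissible} if $\Lip X\le\delta$, if $X$ vanishes at the vertices, and if its normal
component vanishes on every edge. Then $|X|\le1/(2M)$ in $\Omega$, so that
$g_X(x)=J_X(x)F(x,X(x))$ is defined and $|g_X|\le C$ in $\Omega$.
Let $a_X$ be the form $a$ with $K$ replaced by $m_XK$. The \emph{deformed problem} is to find $u_X\in V$ such that
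\begin{equation}\label{eq:deformed}
a_X(u_X,\phi)=\int_\Omega g_X\,\phi\qquad\text{for all }\phi\in V.
\end{equation}

\subsection{Main result: weighted analytic regularity in polygons}

Put $r_\bv(x)=|x-\bv|$ and $r_\be(x)=\dist(x,\be)$. As in \cite{FMMS22}, fix a sufficiently small $\xi\in(0,1)$,
smaller than every edge length, and define
\begin{align*}
\omega_\bv&=\{x\in\Omega: r_\bv<\xi,\ \ r_\be\ge\xi r_\bv\text{ for both edges $\be$ at }\bv\},\\
\omega_{\bv\be}&=\{x\in\Omega: r_\bv<\xi,\ \ r_\be<\xi r_\bv\}\qquad(\bv\text{ an endpoint of }\be),\\
\omega_\be&=\{x\in\Omega: r_\be<\xi^2,\ \ r_\bv\ge\xi\text{ for both endpoints $\bv$ of }\be\}.
\end{align*}
The remaining part of $\Omega$ is $\Omega_{\rm int}$. This decomposition counts as part of the geometry.
For small $\xi$ we have $r\ge\xi r_\bv$ on $\omega_\bv$ and $r=r_\be$ on $\omega_{\bv\be}\cup\omega_\be$.
We shall only need that, for some $C_0\ge1$,
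\begin{equation}\label{eq:geometry}
r\le r_\bv\le C_0r\ \text{ on }\omega_\bv,\qquad
r\le r_\be\le C_0r\ \text{ on }\omega_{\bv\be}\cup\omega_\be,\qquad
r>1/C_0\ \text{ on }\Omega_{\rm int},
\end{equation}
so $\xi$ may also vary from one neighborhood to another.
The derivatives along and normal to $\be$ are denoted by $\Dpar$ and $\Dperp$.

\begin{theorem}[{\cite[Theorem~2.1]{FMMS22}}]\label{thm:main}
Let $f$ satisfy \eqref{eq:data}, and let $u$ be the weak solution of \eqref{eq:problem}.
There is $\gamma>0$, depending only on $\gamma_f$, $s$, and $\Omega$ with its fixed decomposition, such that the following
holds for every $\eps>0$ with $C_\eps=\min\{\eps,1/2\}^{-3/2}$.
\begin{enumerate}[(i)]
\item For all $\beta\in\N_0^2$ and $p=|\beta|$,
\begin{equation}\label{eq:v}
\|r_\bv^{p-1/2-s+\eps}\partial^\beta u\|_{L^2(\omega_\bv)}\le C_\eps\gamma^{p+1}p^p .
\end{equation}
\item For all $p_\perp,p_\parallel\in\N_0$ and $p=p_\perp+p_\parallel$,
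\begin{align}
\|r_\be^{p_\perp-1/2-s+\eps}\Dperp^{p_\perp}\Dpar^{p_\parallel}u\|_{L^2(\omega_\be)}&\le C_\eps\gamma^{p+1}p^p,\label{eq:e}\\
\|r_\be^{p_\perp-1/2-s+\eps}r_\bv^{p_\parallel+\eps}\Dperp^{p_\perp}\Dpar^{p_\parallel}u\|_{L^2(\omega_{\bv\be})}&\le C_\eps\gamma^{p+1}p^p.\label{eq:ve}
\end{align}
\item For all $\beta\in\N_0^2$ and $p=|\beta|$,
\begin{equation}\label{eq:int}
\|\partial^\beta u\|_{L^2(\Omega_{\rm int})}\le\gamma^{p+1}p^p .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The value of $C_\eps$ is not specified in \cite{FMMS22}. The proof below also shows that the factor
$r_\bv^\eps$ in \eqref{eq:ve} can be omitted.
\end{remark}

\section{Regularity results for the deformed problem}\label{sec:deformed}

\subsection{Holomorphic dependence on the field}

\begin{lemma}\label{lem:holo}
\begin{enumerate}[(i)]
\item For admissible $X$, problem \eqref{eq:deformed} has a unique solution, and $\|u_X\|_V\le C$.
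\item If $X$ is admissible and real, then $u_X=u\circ\Phi_X$.
\item If $X(t)=t_1X_1+\dots+t_nX_n$ is admissible for all $t$ in the polydisc
$P=\{t\in\C^n:\max_i|t_i|<\theta\}$, then $t\mapsto u_{X(t)}$ is holomorphic from $P$ to $V$.
Consequently, for every continuous seminorm $|\cdot|_*$ on $V$ and all $\alpha\in\N_0^n$,
\begin{equation}\label{eq:cauchy}
\big|\,\partial_t^\alpha u_{X(t)}|_{t=0}\,\big|_*\le\alpha!\,\theta^{-|\alpha|}\sup_{t\in P}|u_{X(t)}|_* .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:small}, we have $|a_X(w,\phi)|\le\frac32\|w\|_V\|\phi\|_V$ and
$\re a_X(w,\bar w)\ge\frac12\|w\|_V^2$. The Lax--Milgram lemma applies.

(ii) Let $0\le\lambda\le1$. The homeomorphism $\Phi_{\lambda X}$ fixes the endpoints of each edge and maps the edge
injectively into its own line, hence onto itself. Thus it preserves $\partial\Omega$ and $\R^2\setminus\partial\Omega$.
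For $x\notin\partial\Omega$, the segment $[x,\Phi_X(x)]$ therefore misses $\partial\Omega$.
It follows that $\Phi_X(\Omega)=\Omega$ and $g_X=J_X\,f\circ\Phi_X$. By \eqref{eq:small} and \eqref{eq:pullback},
composition with $\Phi_X$ is a bijection of $V$, and
\[
a_X(u\circ\Phi_X,\phi\circ\Phi_X)=a(u,\phi)=\int_\Omega f\phi=\int_\Omega g_X\,(\phi\circ\Phi_X)\qquad\text{for all }\phi\in V.
\]

(iii) The functions $J_{X(t)}$ and $Q_{X(t)}$ are polynomials in $t$ with coefficients in $L^\infty$.
The binomial series for $Q_{X(t)}^{-1-s}$ and the series for $F$ converge uniformly.
So $m_{X(t)}$ and $g_{X(t)}$ are holomorphic with values in $L^\infty$, and both sides of \eqref{eq:deformed} are
holomorphic in $t$, as an operator $V\to V'$ and as an element of $V'$. Inversion of operators preserves
holomorphy. Cauchy's integral formula gives \eqref{eq:cauchy}.
\end{proof}

\subsection{Interior regularity}

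\begin{corollary}\label{cor:interior}
Let $h>0$ and $\Omega_h=\{r>h\}$. In any Cartesian coordinates,
\[
\|\partial^\beta u\|_{L^2(\Omega_h)}\le C\,(\delta h/2)^{-|\beta|}\,\beta!\qquad\text{for all }\beta\in\N_0^2 .
\]
In particular, $u\in C^\infty(\Omega)$.
\end{corollary}

\begin{proof}
The field $X(\tau)=\min\{r,h\}\,\tau$ is admissible for $|\tau_1|,|\tau_2|<\delta/2$.
For real $\tau$ we have $u_{X(\tau)}=u(\cdot+h\tau)$ on $\Omega_h$. Hence
$\partial_\tau^\beta u_{X(\tau)}|_{\tau=0}=h^{|\beta|}\partial^\beta u$ as distributions on $\Omega_h$. Apply \eqref{eq:cauchy}.
\end{proof}

\subsection{Local changes of the field}

Changing the field on a set increases the energy in that set by at most a fixed factor, up to a term coming from the data.

\begin{lemma}\label{lem:local}
Let $X$ and $Y$ be admissible and equal outside an open set $S\subset\Omega$. Then
\[
\|Gu_Y\|_{L^2(S)}\le C\big(\|Gu_X\|_{L^2(S)}+|S|^{1/2}\big),
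\]
with $C$ independent of $X$, $Y$, and $S$.
\end{lemma}

\begin{proof}
The gradient of a Lipschitz function vanishes almost everywhere on its zero set. Thus $g_Y=g_X$ outside $S$, and
$m_Y(x,y)=m_X(x,y)$ unless $x\in S$ or $y\in S$. Also $|m_Y-m_X|\le1$. For $\phi=u_Y-u_X$ we obtain
\begin{align*}
\tfrac12\|\phi\|_V^2\le|a_Y(\phi,\bar\phi)|
&=\Big|\int_S(g_Y-g_X)\bar\phi-(a_Y-a_X)(u_X,\bar\phi)\Big|\\
&\le C\int_S|\phi|+2\int_SGu_X\,G\phi
\le C\big(|S|^{1/2}+\|Gu_X\|_{L^2(S)}\big)\|\phi\|_V .
\end{align*}
The claim follows because $Gu_Y\le Gu_X+G\phi$.
\end{proof}

\section{Local regularity under complex dilations}\label{sec:dilation}

Fix a point $z\in\partial\Omega$, which may or may not be a vertex, and take it as the origin.
Constants in this section and in Proposition~\ref{prop:weighted} may depend on $z$.
Let $4R$ be the distance from $z$ to the union of the closed edges that do not contain $z$.
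In $B_{4R}$ the polygon is a sector:
\[
\Omega\cap B_{4R}=\{\sigma>0\}\cap B_{4R},\qquad \sigma(x)=x\cdot\nu-\kappa\,|x\cdot\nu^\perp| .
\]
Here $\nu,\nu^\perp$ are orthonormal, $\nu$ bisects the interior angle at $z$, and $\kappa$ is the cotangent of half
that angle. The function $\sigma$ is Lipschitz with constant $L=1+|\kappa|$, and $\sigma(x+h\nu)=\sigma(x)+h$. Put
\[
X_0(x)=\min\{1,(4-|x|/R)_+\}\,x,\qquad\theta=\delta/10 .
\]
The field $X_0$ is tangent to the edges, vanishes at the vertices, equals $x$ on $B_{3R}$, and satisfies $\Lip X_0\le5$.
So $tX_0$ is admissible for $t\in\C$ with $|t|<\theta$. In this section we write
\[
X=tX_0,\qquad w=u_X,
\]
and all bounds are uniform in $|t|<\theta$. We first show that $w$ solves the undeformed equation near $z$.

\begin{lemma}\label{lem:equation}
There is $g\in C^1(\Omega\cap B_{2R})$ with $|g|+|\nabla g|\le C$ such that
$a(w,\phi)=\int_{\Omega\cap B_{2R}}g\phi$ for all $\phi\in V$ that vanish outside $B_{2R}$.
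\end{lemma}

\begin{proof}
On $B_{3R}\times B_{3R}$ we have $m_X=\lambda$, where $\lambda=(1+t)^{2-2s}$. The symmetric kernel $k=(m_X-\lambda)K$
thus vanishes there, and
\[
a_X(w,\phi)-\lambda a(w,\phi)=2\int_{B_{2R}}\phi(x)\int_{|y|>3R}(w(x)-w(y))\,k(x,y)\,dy\,dx .
\]
The term containing $w(x)$ drops out. Indeed, let $x\in B_{2R}$. For real $t$, \eqref{eq:pullback} and scaling give
\[
\int_{|y|>3R}m_X(x,y)K(x,y)\,dy=(1+t)^2\int_{|y|>3(1+t)R}K((1+t)x,y)\,dy=\lambda\int_{|y|>3R}K(x,y)\,dy .
\]
Hence $\int_{|y|>3R}k(x,y)\,dy=0$ for real $t$, and by holomorphy for all $|t|<\theta$.
By \eqref{eq:deformed}, the asserted identity holds with
\[
\lambda\,g(x)=(1+t)^2F(x,tx)+2\int_{\Omega\setminus B_{3R}}k(x,y)\,w(y)\,dy .
\]
For $x\in B_{2R}$ and $y\in\Omega\setminus B_{3R}$ we have $|x-y|\ge R$, $|Q_X(x,y)-1|\le1/2$,
$\Phi_X(x)=(1+t)x$, and $J_X(x)=(1+t)^2$. So $k$ is smooth in $x$, with $|k|+|\nabla_xk|\le C$.
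Since $\|w\|_{L^1(\Omega)}\le C$, the bounds on $g$ follow.
\end{proof}

Next we estimate the energy of $w$ near the boundary. For $j\in\N_0$, set
\[
\rho=\frac R{4L},\qquad h_j=2^{1-j}L\rho,\qquad S_j=\{x\in\R^2:|x\cdot\nu^\perp|<2\rho,\ \ 0<\sigma(x)<h_j\}.
\]
The strip $S_j$ has area $4\rho h_j$. It lies in $\Omega\cap B_R$, because its points satisfy $|x|<2L\rho+h_j\le R$.

\begin{lemma}\label{lem:strip}
For all $j\in\N_0$, we have $\|Gw\|_{L^2(S_j)}\le C(1+j)\,2^{-j/2}$.
\end{lemma}

\begin{proof}
\textbf{Step 1} (translation). We claim that
\begin{equation}\label{eq:translation}
\|(Gw)(\cdot+h\nu)-Gw\|_{L^2(B_R)}\le Ch^{1/2}\qquad\text{for all }h>0 .
\end{equation}
Since $\|w\|_V\le C$, we may assume $h\le\delta R$. The real field $Y(x)=h\min\{1,(2-|x|/R)_+\}\,\nu$ has
$\Lip Y\le h/R\le\delta$. The map $\Psi=\Phi_Y$ is the translation by $h\nu$ on $B_R$. It is the identity outside $B_{2R}$,
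and so maps $B_{2R}$ onto itself. For $x\in\Omega\cap B_{2R}$, the segment $[x,\Psi(x)]$ stays in $\Omega\cap B_{2R}$, since $\sigma$
increases along it. In particular, $\Psi(\Omega)\subset\Omega$.

Let $w^h=w\circ\Psi^{-1}$. By \eqref{eq:pullback},
\[
J_Y(x)\,(Gw^h)(\Psi(x))^2=\int_{\R^2}|w(x)-w(y)|^2\,m_Y(x,y)K(x,y)\,dy .
\]
Together with \eqref{eq:small}, this shows that $w^h\in V$ and
\begin{equation}\label{eq:compare}
|(Gw^h)\circ\Psi-Gw|\le Ch\,Gw,\qquad \|w^h\|_V^2\le\|w\|_V^2+Ch .
\end{equation}
The difference $\phi=w^h-w$ vanishes outside $B_{2R}$. Lemma~\ref{lem:equation} and a change of variables give
\[
|a(w,\bar\phi)|=\Big|\int_{\Omega\cap B_{2R}}(J_Y\,g\circ\Psi-g)\,\bar w\Big|\le Ch .
\]
Therefore
\[
\|\phi\|_V^2=\|w^h\|_V^2-\|w\|_V^2-2\re a(w,\bar\phi)\le Ch .
\]
By \eqref{eq:compare}, $|(Gw)\circ\Psi-Gw|\le(G\phi)\circ\Psi+Ch\,Gw$. Taking $L^2$-norms proves \eqref{eq:translation}.

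\textbf{Step 2} (doubling). For $j\ge1$, the strip $S_{j-1}$ is the disjoint union of $S_j$ and $S_j+h_j\nu$, up to a null set.
Hence \eqref{eq:translation} yields
\[
2\|Gw\|_{L^2(S_j)}\le\|Gw\|_{L^2(S_j)}+\|Gw\|_{L^2(S_j+h_j\nu)}+Ch_j^{1/2}
\le\sqrt2\,\|Gw\|_{L^2(S_{j-1})}+C2^{-j/2}.
\]
The numbers $N_j=2^{j/2}\|Gw\|_{L^2(S_j)}$ thus satisfy $N_j\le N_{j-1}+C$, and $N_0\le\|w\|_V\le C$.
\end{proof}

\section{Weighted $H^p$-estimates in polygons}\label{sec:weighted}

\subsection{The estimate near a boundary point}

We keep the notation of Section~\ref{sec:dilation}, with origin $z$. Define
\[
\Rad_k\phi(x)=\frac{d^k}{dt^k}\phi(x+tx)\Big|_{t=0}=\sum_{|\alpha|=k}\frac{k!}{\alpha!}\,x^\alpha\,\partial^\alpha\phi(x).
\]
This is the $k$-th radial derivative multiplied by $|x|^k$. One estimate covers vertices and edges alike.

\begin{proposition}\label{prop:weighted}
In any Cartesian coordinates centered at $z$, for all $0<\eps\le1/2$, $k\in\N_0$, $\beta\in\N_0^2$, and $p=k+|\beta|$,
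\[
\|r^{|\beta|-1/2-s+\eps}\,\Rad_k\partial^\beta u\|_{L^2(\Omega\cap B_\rho)}\le\eps^{-3/2}\gamma^{p+1}p! .
\]
\end{proposition}

\begin{proof}
Let $A_j=\{x\in\Omega\cap B_\rho:r(x)<2^{-j}\rho\}$, so that $A_0=\Omega\cap B_\rho$, and let $d_j=\dist(\cdot,\R^2\setminus S_j)$.
We first check that $d_j=r$ on $A_j$. Let $x\in A_j$, and let $x'$ be a nearest boundary point, so that $x'\in B_{2\rho}$ and $\sigma(x')=0$.
Every $y\in B_{r(x)}(x)$ lies in $\Omega\cap B_{2\rho}$ and satisfies $0<\sigma(y)\le L|y-x'|<2Lr(x)<h_j$.
Thus $B_{r(x)}(x)\subset S_j\subset\Omega$, as required.

For $|t|,|\tau_1|,|\tau_2|<\theta$, the field
\[
Y=tX_0+d_j\,\tau
\]
is admissible and equals $tX_0$ outside $S_j$. By \eqref{eq:hardy} and Lemmas~\ref{lem:local} and~\ref{lem:strip},
\[
\|r^{-s}u_Y\|_{L^2(A_j)}\le C\|Gu_Y\|_{L^2(S_j)}
\le C\big(\|Gu_{tX_0}\|_{L^2(S_j)}+|S_j|^{1/2}\big)\le C(1+j)\,2^{-j/2}.
\]
For real $(t,\tau)$ and $x\in A_j$, Lemma~\ref{lem:holo}(ii) gives $u_Y(x)=u(x+tx+r(x)\tau)$.
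As $u\in C^\infty(\Omega)$, the chain rule shows that $\partial_t^k\partial_\tau^\beta u_Y=r^{|\beta|}\Rad_k\partial^\beta u$ on $A_j$ at $(t,\tau)=0$.
Cauchy's estimate \eqref{eq:cauchy} for the seminorm $\|r^{-s}\cdot\|_{L^2(A_j)}$ now reads
\[
\|r^{|\beta|-s}\,\Rad_k\partial^\beta u\|_{L^2(A_j)}\le C(1+j)\,2^{-j/2}\,\theta^{-p}\,k!\,\beta! .
\]
On $A_j\setminus A_{j+1}$ we have $r^{-1/2+\eps}\le C\,2^{j/2-j\eps}$. Square and sum over $j$, using
$\sum_{j\ge0}(1+j)^2\,4^{-j\eps}\le C\eps^{-3}$ and $k!\,\beta!\le p!$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

All weights in \eqref{eq:v}--\eqref{eq:ve} decrease as $\eps$ increases, so we may assume $\eps\le1/2$.
Write $\mu=-1/2-s+\eps<0$, and recall that $p!\le p^p$.

\paragraph{Proof of \eqref{eq:v} and \eqref{eq:int}.}
Estimate \eqref{eq:int} is contained in Corollary~\ref{cor:interior}.
Cover $\partial\Omega$ by finitely many of the balls $B_\rho(z)$ of Proposition~\ref{prop:weighted}. The rest of $\Omega$ lies in some $\Omega_h$.
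The proposition with $k=0$ and Corollary~\ref{cor:interior} then give
\[
\|r^{p+\mu}\partial^\beta u\|_{L^2(\Omega)}\le\eps^{-3/2}\gamma^{p+1}p!,\qquad p=|\beta| .
\]
This implies \eqref{eq:v}, since $r_\bv^{p+\mu}\le C_0^p\,r^{p+\mu}$ on $\omega_\bv$ by \eqref{eq:geometry}.

\paragraph{Proof of \eqref{eq:e} and \eqref{eq:ve}.}
Let $\bv$ be an endpoint of $\be$, let $\omega$ be $\omega_\be$ or $\omega_{\bv\be}$, and abbreviate $m=p_\perp$, $n=p_\parallel$.
We have $r_\be^{m+\mu}\le C_0^m\,r^{m+\mu}$ on $\omega$. Moreover, $r_\bv\ge\xi$ on $\omega_\be$ and $r_\bv<1$ on $\omega_{\bv\be}$.
Both estimates therefore follow from
\begin{equation}\label{eq:goal}
\|r^{m+\mu}\,r_\bv^n\,\Dperp^m\Dpar^nu\|_{L^2(\omega)}\le\eps^{-3/2}\gamma^{p+1}p! .
\end{equation}

Take any $z\in\overline\be$, and let $(x_\parallel,x_\perp)$ be coordinates centered at $z$, along and normal to $\be$.
Expanding $(x_\parallel\zeta_\parallel)^n=(x\cdot\zeta-x_\perp\zeta_\perp)^n$ and replacing $\zeta^\alpha$ by $\partial^\alpha$, we find
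\[
x_\parallel^n\Dpar^n=\sum_{i=0}^n\binom ni(-x_\perp)^i\,\Rad_{n-i}\Dperp^i .
\]
Since $|x_\perp|\le r_\be\le C_0r$ on $\omega$, Proposition~\ref{prop:weighted} yields
\begin{equation}\label{eq:tangential}
\begin{aligned}
\|r^{m+\mu}\,x_\parallel^n\,\Dperp^m\Dpar^nu\|_{L^2(\omega\cap B_\rho(z))}
&\le\sum_{i=0}^n\binom niC_0^i\,\|r^{m+i+\mu}\,\Rad_{n-i}\Dperp^{m+i}u\|_{L^2(\Omega\cap B_\rho(z))}\\
&\le(1+C_0)^n\,\eps^{-3/2}\gamma^{p+1}p! .
\end{aligned}
\end{equation}

By compactness, it suffices to prove \eqref{eq:goal} on the part of $\omega$ in a fixed neighborhood of each point $y\in\overline\omega$.
If $y\in\partial\Omega$, then $y\in\overline\be$ by \eqref{eq:geometry}, and $y$ is not the endpoint opposite to $\bv$. This leaves three cases.
\begin{itemize}
\item If $y\in\Omega$, apply Corollary~\ref{cor:interior}.
\item If $y=\bv$, then $\omega=\omega_{\bv\be}$. Apply \eqref{eq:tangential} with $z=\bv$. On $\omega$ we have $|x_\perp|<\xi r_\bv$, and hence
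$r_\bv\le(1-\xi^2)^{-1/2}|x_\parallel|$.
\item If $y\in\be$, choose $z\in\be\setminus\{y\}$ so close to $y$ that $y\in B_\rho(z)$. This is possible because $\rho$ is a positive continuous
function of $z\in\be$. Near $y$, $|x_\parallel|$ is bounded away from zero, so $r_\bv\le C|x_\parallel|$, and \eqref{eq:tangential} applies again.
\end{itemize}
Only finitely many points $z$ are used, and they are chosen independently of $\eps$ and $p$. Hence $\gamma$ has the stated dependence, and the
theorem is proved.\qed

\section{Conclusions}\label{sec:conclusions}

Theorem~\ref{thm:main} follows from Cauchy's estimates for a three-parameter family of deformed problems and from one energy estimate in boundary strips.
The weights arise because $x-z$ and $r(x)\tau$ are Lipschitz fields tangent to the boundary, and $\eps$ enters only in the final dyadic sum.

The arguments of Section~\ref{sec:deformed} use little of the planar geometry. That of Section~\ref{sec:weighted} relies on the fact that a single
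dilation supplies the only tangential direction. Polyhedra have a further tangential direction, and we do not claim a new proof of the result of
\cite{FMMS23b}. Nor do we claim that the rate $\eps^{-3/2}$ is optimal.

\end{document}
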